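\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}{\sc Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{\sc Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Lip}{W^{1,\infty}_0(\Omega)}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Growing Sandpiles on Steep Supports:\\
The Quasi-Variational Inequality\\ without Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Prigozhin's model of a growing sandpile the admissible slope jumps when a steep
part of the rigid support becomes covered. Existence theorems for the resulting
quasi-variational inequality have required this jump to be smoothed out.
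We prove existence of the surface and of the sand flux for the original inequality.
The result holds in every dimension for all $C^1$ supports and for a class of
nonsmooth supports with cones and ridges, and in one dimension for all Lipschitz
supports. Some restriction is necessary: on an inverted pyramid the inequality has
no solution. For an arbitrary Lipschitz support we obtain a solution of a relaxed mixed
formulation. We also show that the regularized problem of Barrett and Prigozhin
determines the surface uniquely and is an $L^1$ contraction. Our solutions of the
original problem are limits of regularized ones, and can be chosen to inherit
this contraction property.
\end{abstract}

\noindent{\bf Key words.} Sandpiles; quasi-variational inequalities; discontinuous
gradient constraint; mixed formulation; existence; $L^1$ contraction.

\section{Introduction}

Suppose that sand with angle of repose $\alpha$ falls at a rate $f\ge0$ onto a rigid
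support of height $w_0\in\Lip$, where $\Omega\subset\R^d$ is bounded, and set
$k_0=\tan\alpha$. Denote the height of the free surface by $w$ and the horizontal
flux of rolling sand by $q$. The boundary is open, so $w=0$ on $\partial\Omega$.
The model of Prigozhin \cite{Psand} consists of the conservation law
\begin{equation}
\partial_t w+\nabla\cdot q=f,\qquad w(\cdot,0)=w_0,
\label{bal}
\end{equation}
and the relations
\begin{equation}
|\nabla w|\le M(w),\qquad M(w)\,|q|+\nabla w\cdot q=0 .
\label{cond}
\end{equation}
The slope bound depends on whether the support is covered:
\begin{equation}
M(w):=\begin{cases} k_0 &\text{on } D(w):=\{x\in\Omega: w(x)>w_0(x)\},\\
k_1:=\max(k_0,|\nabla w_0|)&\text{on }\Omega\setminus D(w).\end{cases}
\label{M}
\end{equation}
Set $K(w):=\{\varphi\in\Lip:|\nabla\varphi|\le M(w)\text{ a.e.}\}$.
Eliminating $q$ leads to the quasi-variational inequality
\begin{equation}
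w\in K(w),\qquad \langle\partial_t w-f,\varphi-w\rangle\ge0\qquad\forall\ \varphi\in K(w).
\label{qvi}
\end{equation}

If $|\nabla w_0|\le k_0$, then $K(w)$ does not depend on $w$ and the problem is well
posed; see Prigozhin \cite{Psand} and Aronsson, Evans and Wu \cite{AEW}.
For steep supports, Barrett and Prigozhin \cite{BP} replaced $M$ by a continuous
operator $M_\eps$, which passes from $k_1$ to $k_0$ across a layer of thickness $\eps$.
For fixed $\eps$ and a $C^1$ support they proved that subsequences of two finite element
schemes converge to a weak solution of the regularized mixed problem.
They assumed that $\Omega$ is convex, $d\le2$, $f\in L^\infty(0,T;L^2(\Omega))$, and
that the support is nonnegative and satisfies a no-influx condition on $\partial\Omega$.
A nonconforming scheme is treated in \cite{BPnc}.
Rodrigues and Santos \cite{RS} proved existence for the primal problem with a general
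slope bound that is continuous in $w$, and uniqueness when the bound is independent of $w$.
Existence for the discontinuous operator (\ref{M}) is recorded as an open problem in
the survey \cite{RSsurvey} and in Miranda, Rodrigues and Santos \cite{MRS}, and we know
of no later solution. The abstract of Arndt's thesis \cite{Arndt} reports an example with
several explicit solutions, and that regularizing the constraint leads to uniqueness.
We have seen only that abstract, and claim no priority for either phenomenon.

Here we treat (\ref{M}) itself. The domain is any bounded open set in any dimension,
the source may be a measure, and no sign or no-influx condition is placed on $w_0$.
Our main result, Theorem \ref{main}, is that
\begin{quote}
{\it the unregularized problem (\ref{bal})--(\ref{qvi}) has a solution, with a
measure-valued flux, if $w_0\in C^1(\Omega)$, or if $d=1$, or if $w_0$ satisfies the
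geometric condition (A2) of Section \ref{conv}.}
\end{quote}
Condition (A2) admits the conical supports used in \cite{BP} and, for $d=2$, every
polyhedral support without a steep-walled valley edge. The result does not extend to
all Lipschitz supports. For the inverted pyramid in the last numerical example of
\cite{BP}, we prove that (\ref{qvi}) has no solution on any time interval
(Theorem \ref{nonex}). What holds for every Lipschitz support is a relaxed form of
(\ref{cond}), in which the slope along a valley edge is measured correctly
(Theorem \ref{epslim}). For fixed $\eps$ we prove uniqueness and $L^1$ contraction
(Theorem \ref{taulim}), which removes the passage to subsequences for the surface in
the main theorem of \cite{BP}.

We use the following regularization. Let $\kappa\ge k_1$ be bounded and continuous, and set
\begin{equation}
M_\eps(\eta):=k_0+(\kappa-k_0)\,\min\Bigl(\Bigl[1-\frac{\eta-w_0}{\eps}\Bigr]_+,\,1\Bigr),
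\label{Meps}
\end{equation}
with $K_\eps(\eta)$ defined accordingly. If $w_0\in C^1(\Omega)$ and $\kappa=k_1$, this is
the operator of \cite{BP}. For a Lipschitz support one can take $\kappa$ constant, so
$w_0$ never has to be smoothed. The limit $\eps\to0$ rests on a geometric fact:
a thin layer of sand on a steep slope must thicken downhill at a definite rate.
Consequently, where the limit surface leaves the support bare, $M_\eps$ cannot stay
below the slope of the support, even at isolated points. A pointwise bound of this kind
is what is needed, because the flux may concentrate on curves.

Section \ref{disc} introduces the time-discrete problem and gives bounds independent of
$\eps$. In Section \ref{conv} we let the time step tend to zero, first for fixed $\eps$
and then together with $\eps$, and identify the limits. Section \ref{ex} contains
examples of nonexistence and nonuniqueness.

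It remains to fix notation. We regard elements of $\Lip$ as Lipschitz functions on $\R^d$
vanishing outside $\Omega$, and write $B_r(x)$ for open balls and $[s]_+=\max(s,0)$.
Two Lipschitz functions have the same gradient a.e.\ on the set where they agree.
If $\eta\in\Lip$ and $|\nabla\eta|\le L$, then
\begin{equation}
\|\eta\|_{L^\infty}\le L\operatorname{diam}\Omega,\qquad
\|\eta\|_{L^\infty}^{d+1}\le C(d)\,L^d\,\|\eta\|_{L^1}.
\label{interp}
\end{equation}
Let $C_0(\Omega)$ be the space of continuous functions on $\overline\Omega$ that vanish on
$\partial\Omega$. Its dual is the space $\cM$ of finite Radon measures on the open set $\Omega$,
with pairing $\langle\cdot,\cdot\rangle$. By $L^1_w(0,T;\cM)$ we mean the weakly$^\star$
measurable maps whose total variation is integrable in time. Surfaces are sought in
\[
\cW:=\{w\in C([0,T];C_0(\Omega)): w(0)=w_0,\ \partial_tw\in L^1_w(0,T;\cM)\}.
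\]
A measure-valued time derivative is also used in \cite{RS}. If $u$ is the difference of two
elements of $\cW$, and $\Phi\in C^1(\R)$ with $\Phi(0)=\Phi'(0)=0$, then
\begin{equation}
\int_\Omega\Phi(u(t))\dd x=\int_0^t\langle\partial_tu,\Phi'(u)\rangle\dd s .
\label{chain}
\end{equation}
To see this, partition $[0,t]$ and write
$\Phi(u(s_{i+1}))-\Phi(u(s_i))=\xi_i\,(u(s_{i+1})-u(s_i))$, where $\xi_i\in C_0(\Omega)$ is
the mean of $\Phi'$ between the two values. As the partition is refined,
$\xi_i-\Phi'(u(s))\to0$ uniformly in $x$, $i$ and $s\in[s_i,s_{i+1}]$.

Fluxes belong to $V:=\{v\in\cM^d:\nabla\cdot v\in\cM\}$. Following Anzellotti \cite{Anz},
Chen and Frid \cite{CF} and \v{S}ilhav\'y \cite{Sil}, for $v\in V$ and $\varphi\in\Lip$ we
define the distribution $\nabla\varphi\cdot v$ by
\begin{equation}
\langle\nabla\varphi\cdot v,\zeta\rangle:=-\langle\nabla\cdot v,\zeta\varphi\rangle
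-\int_\Omega\varphi\,\nabla\zeta\cdot{\rm d}v\qquad\forall\ \zeta\in C^\infty_c(\Omega).
\label{pair}
\end{equation}
By a \emph{cone} we mean a set $\Gamma=\{sz:0<s<1,\ z\in B\}$, where $B$ is an open ball
not containing the origin. For a nonnegative $G\in L^\infty(\Omega)$, extended by zero, let
\begin{equation}
G^\flat(x):=\inf_\Gamma\ \esssup_{x+\Gamma}G .
\label{flat}
\end{equation}
Then $G^\flat=G$ at points of continuity of $G$, and $G^\flat\ge G$ at Lebesgue points.
Finally, the descending slope of the support, see e.g.\ \cite{AGS}, is
\[
|\nabla^-w_0|(x):=\limsup_{y\to x}\frac{[w_0(x)-w_0(y)]_+}{|x-y|}.
\]

\section{Time-Discrete Approximation}
\label{disc}

Our standing hypothesis is the following.

\medskip\noindent
{\bf (A1)} $\Omega\subset\R^d$, $d\ge1$, is bounded and open, $k_0>0$, $w_0\in\Lip$, and
$f\in L^1_w(0,T;\cM)$ is nonnegative. The function $\kappa\in C(\Omega)$ in (\ref{Meps})
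satisfies $k_1\le\kappa\le L$ a.e.\ for some constant $L$.

\medskip\noindent
Put $F(t):=f(t)(\Omega)$ and $C_\star:=2L\operatorname{diam}(\Omega)/k_0$.
We have $k_0\le M_\eps\le L$, $w_0\in K_\eps(w_0)$ and, pointwise,
\begin{equation}
\eta_1\ge\eta_2\quad\Rightarrow\quad
0\le M_\eps(\eta_2)-M_\eps(\eta_1)\le L\,\eps^{-1}(\eta_1-\eta_2).
\label{Mlip}
\end{equation}

\begin{lem}\label{pairlem}
Let $v\in V$, $\varphi\in\Lip$ and $|\nabla\varphi|\le G$ a.e., where $G\in L^\infty(\Omega)$.
Then $\nabla\varphi\cdot v\in\cM$, and
\begin{equation}
|\nabla\varphi\cdot v|\le G^\flat\,|v|,\qquad
(\nabla\varphi\cdot v)(\Omega)=-\langle\nabla\cdot v,\varphi\rangle .
\label{pairbd}
\end{equation}
If $v\in[L^1(\Omega)]^d$, then $\nabla\varphi\cdot v$ is the usual product.
Moreover, $|v|$ has no atoms.
\end{lem}
\begin{proof}
Fix a cone $\Gamma$ and a probability density $\vartheta\in C^\infty_c(\Gamma)$, and let
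$\varphi_\rho(x):=\int\varphi(x+\rho z)\,\vartheta(z)\dd z$ for $\rho\in(0,1)$.
As $\rho\Gamma\subset\Gamma$, we have
$|\nabla\varphi_\rho(x)|\le G_\Gamma(x):=\esssup_{x+\Gamma}G$ for every $x$.
The function $G_\Gamma$ is lower semicontinuous. Since $\varphi_\rho\to\varphi$ uniformly,
(\ref{pair}) yields
\[
\langle\nabla\varphi\cdot v,\zeta\rangle
=\lim_{\rho\to0}\int_\Omega\zeta\,\nabla\varphi_\rho\cdot{\rm d}v .
\]
This proves the assertion for integrable $v$, and shows in general that
$\nabla\varphi\cdot v$ has a density with respect to $|v|$ bounded by $G_\Gamma$.
The infimum in (\ref{flat}) may be taken over countably many cones, so the inequality in
(\ref{pairbd}) follows.

Next take $\zeta_m\in C_c^\infty(\Omega;[0,1])$ with $|\nabla\zeta_m|\le Cm$ and $\zeta_m=1$
outside $\Omega_m:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<1/m\}$.
As $|\varphi|\le C/m$ on $\Omega_m$, the last term in (\ref{pair}) is bounded by
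$C|v|(\Omega_m)\to0$. This gives the identity in (\ref{pairbd}).

Finally, let $x\in\Omega$, $\psi\in C_c^\infty(\R^d)$ and
$\psi_\rho(y):=\rho\,\psi((y-x)/\rho)$. Letting $\rho\to0$ in
$\int\nabla\psi_\rho\cdot{\rm d}v=-\langle\nabla\cdot v,\psi_\rho\rangle$ gives
$\nabla\psi(0)\cdot v(\{x\})=0$, and so $v(\{x\})=0$.
\end{proof}

For $w\in K_\eps(w)$ we introduce the normal cone
\[
N_\eps(w):=\{\mu\in\cM:\langle\mu,\varphi-w\rangle\le0\quad\forall\ \varphi\in K_\eps(w)\}.
\]
Writing $\mu\in N_\eps(w)$ will always include the requirement $w\in K_\eps(w)$.

\begin{lem}\label{fluxlem}
Let $w\in K_\eps(w)$. Then $\mu\in N_\eps(w)$ if and only if there is a $q\in V$ with
\begin{equation}
\nabla\cdot q=\mu,\qquad M_\eps(w)\,|q|+\nabla w\cdot q=0 .
\label{flux}
\end{equation}
In that case $\int_\Omega M_\eps(w)\dd|q|=\langle\mu,w\rangle$.
\end{lem}
\begin{proof}
The function $G:=M_\eps(w)$ is continuous, so $G^\flat=G$. If (\ref{flux}) holds, then
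(\ref{pairbd}) gives $\langle\mu,\varphi\rangle\le\int G\dd|q|=\langle\mu,w\rangle$ for all
$\varphi\in K_\eps(w)$.

Conversely, let $\mu\in N_\eps(w)$. By scaling,
$|\langle\mu,\varphi\rangle|\le\langle\mu,w\rangle\sup_\Omega(|\nabla\varphi|/G)$ for all
$\varphi\in C_c^\infty(\Omega)$. The Hahn--Banach theorem extends the functional
$\nabla\varphi/G\mapsto-\langle\mu,\varphi\rangle$ to a measure $p\in\cM^d$ with
$|p|(\Omega)\le\langle\mu,w\rangle$. Then $q:=p/G$ satisfies $\nabla\cdot q=\mu$.
By (\ref{pairbd}), the measure $G|q|+\nabla w\cdot q$ is nonnegative and has total mass
$|p|(\Omega)-\langle\mu,w\rangle\le0$. Hence it vanishes.
\end{proof}

All our uniqueness and stability results come from the next lemma. It adapts to measure-valued
fluxes a familiar test function argument for coefficients that are Lipschitz in the
unknown; see Chipot and Michaille \cite{CM}, and the estimate of the time derivative in \cite{RS}.
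Fix a nondecreasing $H\in C^1(\R)$ with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$,
and set $H_\delta(s):=H(s/\delta)$.

\begin{lem}\label{signlem}
Let $\mu_i\in N_\eps(w_i)$, $i=1,2$, and $E:=\{w_1>w_2\}$. Then $\mu_1(E)\ge0\ge\mu_2(E)$.
\end{lem}
\begin{proof}
Put $u:=w_1-w_2$ and $M_i:=M_\eps(w_i)$. Choose $\theta>0$ with $\theta H'_\delta\le1$, and let
$a:=\theta H_\delta'(u)$. This function is continuous, has values in $[0,1]$, and vanishes
outside $\{0<u<\delta\}$. The functions
$\varphi_1:=w_1-\theta H_\delta(u)$ and $\varphi_2:=w_2+\theta H_\delta(u)$ belong to $\Lip$, and
\[
\nabla\varphi_1=(1-a)\nabla w_1+a\nabla w_2,\qquad
\nabla\varphi_2=(1-a)\nabla w_2+a\nabla w_1 .
\]
Since $M_1\le M_2$ on $E$, we have $\varphi_2\in K_\eps(w_2)$, and so
$\langle\mu_2,H_\delta(u)\rangle\le0$.

Let $q_1$ be a flux for $\mu_1$ as in Lemma \ref{fluxlem}. We apply Lemma \ref{pairlem} to
$\varphi_1$ with the continuous bound $G=M_1+a(M_2-M_1)$. On noting (\ref{Mlip}), we obtain
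\begin{align*}
\langle\mu_1,H_\delta(u)\rangle=\theta^{-1}\langle\mu_1,w_1-\varphi_1\rangle
&\ge-\int_\Omega H_\delta'(u)\,(M_2-M_1)\dd|q_1|\\
&\ge-L\,\eps^{-1}\,(\max H')\;|q_1|(\{0<u<\delta\}).
\end{align*}
As $\delta\to0$ the right-hand side tends to zero, while $H_\delta(u)$ tends boundedly and
everywhere to the indicator function of $E$.
\end{proof}

Let $0=t_0<\dots<t_N=T$, $\tau_n:=t_n-t_{n-1}$ and $\tau:=\max_n\tau_n$. Denote by $f^n$ and
$F^n$ the averages of $f$ and $F$ over $(t_{n-1},t_n)$. With $w^0=w_0$, the primal and mixed
discrete problems are:

\medskip\noindent
{\bf (P$^\tau_\eps$)} For $n=1,\dots,N$, find $w^n$ such that
\begin{equation}
\mu^n:=f^n-\frac{w^n-w^{n-1}}{\tau_n}\in N_\eps(w^n).
\label{Pt}
\end{equation}
{\bf (Q$^\tau_\eps$)} For $n=1,\dots,N$, find $w^n\in K_\eps(w^n)$ and $q^n\in V$ such that
\begin{equation}
\frac{w^n-w^{n-1}}{\tau_n}+\nabla\cdot q^n=f^n,\qquad
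M_\eps(w^n)\,|q^n|+\nabla w^n\cdot q^n=0 .
\label{Qt}
\end{equation}
They are equivalent by Lemma \ref{fluxlem}.

\begin{thm}\label{discthm}
Let (A1) hold. For every $\eps>0$ and every time partition, (Q$^\tau_\eps$) has a solution,
and the surfaces $w^n$ are unique. In addition, for $n=1,\dots,N$,
\begin{equation}
|\nabla w^n|\le L,\qquad w^n\ge w^{n-1},\qquad
\|w^n-w^{n-1}\|_{L^1}\le\tau_nF^n,\qquad |q^n|(\Omega)\le C_\star F^n .
\label{discbd}
\end{equation}
\end{thm}
\begin{proof}
Suppose that $w^{n-1}\in K_\eps(w^{n-1})$ is given. The set
$\mathcal C:=\{\eta\in\Lip:|\nabla\eta|\le L\}$ is convex and compact in $C_0(\Omega)$.
For $\chi\in\mathcal C$, let $S\chi$ be the unique minimizer of the continuous, strictly convex
functional
\[
\eta\mapsto\tfrac12\|\eta-w^{n-1}\|_{L^2}^2-\tau_n\langle f^n,\eta\rangle
\]
over the closed convex set $K_\eps(\chi)\subset\mathcal C$. If $\chi_i\to\chi$ uniformly, then
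$M_\eps(\chi_i)/M_\eps(\chi)\to1$ uniformly. Hence there are $\theta_i\to1$ with
$\theta_iK_\eps(\chi)\subset K_\eps(\chi_i)$ and $\theta_iK_\eps(\chi_i)\subset K_\eps(\chi)$,
and so every limit point of $S\chi_i$ equals $S\chi$. By Schauder's theorem $S$ has a fixed
point $w^n$, and (\ref{Pt}) is its optimality condition.

If $\tilde w^n$ is another solution and $E=\{w^n>\tilde w^n\}$, then Lemma \ref{signlem} gives
\[
\int_E(w^n-\tilde w^n)\dd x=-\tau_n\,[\mu^n(E)-\tilde\mu^n(E)]\le0 .
\]
Uniqueness follows by symmetry.

We now apply Lemma \ref{signlem}, in both orders, to $\mu^n\in N_\eps(w^n)$ and
$0\in N_\eps(w^{n-1})$. For $E=\{w^n<w^{n-1}\}$ we obtain $\mu^n(E)\le0$, that is,
$\int_E(w^n-w^{n-1})\dd x\ge\tau_nf^n(E)\ge0$. So this open set is empty.
For $E=\{w^n>w^{n-1}\}$ we obtain $\mu^n(E)\ge0$, which is the third bound in (\ref{discbd}).
Hence $|\mu^n|(\Omega)\le2F^n$. The last bound follows from
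$k_0|q^n|(\Omega)\le\langle\mu^n,w^n\rangle$ and (\ref{interp}).
\end{proof}

\section{Convergence}
\label{conv}

The regularized problems in continuous time are:

\medskip\noindent
{\bf (P$_\eps$)} Find $w\in\cW$ such that $f-\partial_tw\in N_\eps(w)$ for a.a.\ $t\in(0,T)$.

\medskip\noindent
{\bf (Q$_\eps$)} Find $w\in\cW$ and $q\in L^1_w(0,T;\cM^d)$ such that, for a.a.\ $t\in(0,T)$,
\[
\partial_tw+\nabla\cdot q=f,\qquad w\in K_\eps(w),\qquad M_\eps(w)\,|q|+\nabla w\cdot q=0 .
\]

The function $M(w)$ is defined only almost everywhere, so it cannot multiply a singular measure.
For the unregularized mixed problem we therefore introduce the lower semicontinuous functions
\begin{equation}
k_*(x):=\max\Bigl(k_0,\ \lim_{r\to0}\,\inf_{B_r(x)}|\nabla^-w_0|\Bigr),\qquad
M_*(w):=\begin{cases}k_0&\text{on }\Omega\cap\overline{D(w)},\\
k_*&\text{on }\Omega\setminus\overline{D(w)}.\end{cases}
\label{Mstar}
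\end{equation}
Note that $k_*\le k_1$ a.e., that $k_*\le\kappa$ everywhere, and that $k_*=k_1$ if
$w_0\in C^1(\Omega)$.

\medskip\noindent
{\bf (P)} Find $w\in\cW$ such that (\ref{qvi}) holds for a.a.\ $t\in(0,T)$.

\medskip\noindent
{\bf (Q)} Find $w\in\cW$, $w\ge w_0$, and $q\in L^1_w(0,T;\cM^d)$ such that, for
a.a.\ $t\in(0,T)$,
\begin{equation}
\partial_tw+\nabla\cdot q=f,\qquad w\in K(w),\qquad M_*(w)\,|q|+\nabla w\cdot q\le0 .
\label{Q}
\end{equation}
The last relation is an inequality between measures. It says that the surface descends along
the flux at least at the rate $M_*(w)$. We will solve (Q) under (A1) alone. To pass from (Q)
to (P) when $d\ge2$ we require one more hypothesis.

\medskip\noindent
{\bf (A2)} At each $x\in\Omega$ outside a countable set, $w_0$ has one-sided derivatives in all
directions and $k_1^\flat(x)\le k_*(x)$.

\begin{rem}\label{classes}
Condition (A2) holds in the following cases.

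(i) $w_0=W$ or $w_0=[W]_+$, where $W$ is $C^1$ outside a finite subset of $\Omega$.
Where $w_0$ is locally $C^1$, we have $k_1^\flat=k_1=k_*$. If $w_0=[W]_+$ and $W(x)=0$ at a
point near which $W$ is $C^1$, then either $\nabla W(x)=0$ or $w_0$ vanishes on a cone with
vertex $x$. In both cases $k_1^\flat(x)=k_0$. This covers all $C^1$ supports and the cones
$[a-|x-x_0|]_+$ of \cite{BP}.

(ii) $d=2$, $w_0$ is piecewise affine on a finite triangulation, and there is no interior edge
whose two faces are both steeper than $k_0$ and both drain transversally into it.
Vertices may be ignored. On an edge between faces of slopes $s_1$ and $s_2$ we have
$k_1^\flat=\max(k_0,\min(s_1,s_2))$. If face $i$ does not drain transversally into the edge,
then $|\nabla^-w_0|\ge s_i$ on the edge, and hence $k_*\ge k_1^\flat$ there.
\end{rem}

\subsection{Convergence of (Q$^\tau_\eps$) to (Q$_\eps$)}

We begin with a compactness result that allows $\eps$ to vary. Take any $\eps_j>0$ and any
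partitions whose maximal steps tend to zero. For a solution of the $j$th discrete problem,
let $w_j$ be the piecewise linear interpolant in time. Let $w_j^+,q_j,f_j,F_j$ take the
values $w^n,q^n,f^n,F^n$ on $(t_{n-1},t_n]$, and set $M_j:=M_{\eps_j}(w_j^+)$.

\begin{lem}\label{complem}
Let (A1) hold. There exist $w\in\cW$, $q\in L^1_w(0,T;\cM^d)$ and a subsequence such that
\begin{equation}
\begin{aligned}
w_j,\ w_j^+&\to w&&\text{uniformly on }\Omega\times(0,T],\\
\partial_tw_j\to\partial_tw,\quad q_j&\to q&&\text{weakly$^\star$ as measures on }\Omega\times(0,T).
\end{aligned}
\label{convs}
\end{equation}
For a.a.\ $t$ we have $\partial_tw+\nabla\cdot q=f$,
\begin{equation}
|\nabla w|\le L,\qquad\partial_tw\ge0,\qquad(\partial_tw)(\Omega)\le F(t),\qquad
|q|(\Omega)\le C_\star F(t),
\label{bds}
\end{equation}
and $G\,|q|+\nabla w\cdot q\le0$, where, along the subsequence,
\[
G(x,t):=\liminf_{j\to\infty,\ (y,s)\to(x,t)}M_j(y,s).
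\]
\end{lem}
\begin{proof}
By (\ref{discbd}), $\|w_j(t)-w_j(s)\|_{L^1}\le\int_s^tF_j$, and $F_j\to F$ in $L^1(0,T)$.
With (\ref{interp}), this shows that the $w_j$ are bounded and equicontinuous and that
$w_j^+-w_j\to0$ uniformly. The measures $\partial_tw_j$ and $q_j$ are bounded, so a subsequence
satisfies (\ref{convs}). The variations of their limits give mass at most $\int_IF$ and
$C_\star\int_IF$, respectively, to $\Omega\times I$ for every open interval $I$.
By the disintegration theorem the limits have the form $\partial_tw(t)\dd t$ and $q(t)\dd t$,
with $|q|=|q(t)|\dd t$, and (\ref{bds}) holds. As $f_j\to f$ weakly$^\star$, the balance
equation holds in $\Omega\times(0,T)$ in the sense of distributions, and hence for a.a.\ $t$.

Let $\zeta\in C_c^\infty(\Omega\times(0,T))$ be nonnegative. By (\ref{Qt}) and (\ref{pair}),
\begin{equation}
\int_0^T\!\!\int_\Omega\zeta M_j\dd|q_j|\dd t
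=\int_0^T\Bigl[\langle f_j-\partial_tw_j,\zeta w_j^+\rangle
+\int_\Omega w_j^+\,\nabla\zeta\cdot{\rm d}q_j\Bigr]\dd t .
\label{loc}
\end{equation}
By (\ref{convs}), the right-hand side tends to $-\int_0^T\langle\nabla w\cdot q,\zeta\rangle\dd t$.
Let $G_m$ be the lower semicontinuous envelope of $\inf_{j\ge m}M_j$, so that $G_m\uparrow G$.
The integral of a nonnegative lower semicontinuous function against the variation of a measure
is weakly$^\star$ lower semicontinuous. Hence the lower limit of the left-hand side of
(\ref{loc}) is at least $\iint\zeta G_m\dd|q|\dd t$ for each $m$, and therefore at least
$\iint\zeta G\dd|q|\dd t$. Now take $\zeta=\zeta_1(t)\zeta_2(x)$, with $\zeta_2$ in a countable
dense subset of the nonnegative functions in $C_0(\Omega)$. This gives the asserted inequality
for a.a.\ $t$.
\end{proof}

\begin{thm}\label{taulim}
Let (A1) hold and $\eps>0$. Then (P$_\eps$) has exactly one solution $w_\eps$. There is a flux $q$
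such that $\{w_\eps,q\}$ solves (Q$_\eps$) and satisfies (\ref{bds}). As $\tau\to0$, the whole
family of discrete surfaces converges uniformly to $w_\eps$. If $w$ and $\tilde w$ solve
(P$_\eps$) with sources $f$ and $\tilde f$, then
\begin{equation}
\int_\Omega[w(t)-\tilde w(t)]_+\dd x\le\int_0^t[f(s)-\tilde f(s)]_+(\Omega)\dd s
\qquad\forall\ t\in[0,T].
\label{contr}
\end{equation}
\end{thm}
\begin{proof}
Apply Lemma \ref{complem} with $\eps_j=\eps$. By (\ref{Mlip}), $M_j\to M_\eps(w)$ uniformly.
Hence $G=M_\eps(w)$ and $w(t)\in K_\eps(w(t))$. Lemma \ref{pairlem} turns
$G|q|+\nabla w\cdot q\le0$ into an equality. So $\{w,q\}$ solves (Q$_\eps$), and $w$ solves
(P$_\eps$) by Lemma \ref{fluxlem}.

For any two solutions put $u:=w-\tilde w$, $\mu:=f-\partial_tw$,
$\tilde\mu:=\tilde f-\partial_t\tilde w$ and $E(s):=\{u(s)>0\}$. We use (\ref{chain}) with
$\Phi'=H_\delta$ and let $\delta\to0$. Dominated convergence gives
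\[
\int_\Omega[u(t)]_+\dd x=\int_0^t\bigl(f-\tilde f-\mu+\tilde\mu\bigr)(E(s))\dd s .
\]
Lemma \ref{signlem} now yields (\ref{contr}). This implies uniqueness, and hence convergence of
the whole family.
\end{proof}

\subsection{Convergence of (Q$^\tau_\eps$) to (Q)}

We first show that a layer of sand thickens down a slope which is steeper than its own surface.
The proof is a descent argument in the spirit of Ekeland's principle \cite{Ek}.

\begin{lem}\label{growlem}
Let $w\in\Lip$, $u:=w-w_0$, $0<\lambda<\lambda'$ and $a<u(x)$, and let $B:=B_r(x)$ have closure
in $\Omega$. Suppose that $|\nabla^-w_0|>\lambda'$ on $B$, and that $|\nabla w|\le\lambda$
a.e.\ on $B\cap\{u>a\}$. Then there is a $y\in\partial B$ with
\[
w_0(y)\le w_0(x)-\lambda'r,\qquad u(y)\ge u(x)+(\lambda'-\lambda)\,r .
\]
\end{lem}
\begin{proof}
Let $c:=1-\lambda/\lambda'$, and let $Z$ be the set of $y\in\overline B$ such that
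\[
w_0(x)-w_0(y)\ge\lambda'|x-y|,\qquad u(y)-u(x)\ge c\,[w_0(x)-w_0(y)].
\]
It is compact and contains $x$. Let $y$ minimize $w_0$ over $Z$; it suffices to show that
$y\in\partial B$. Suppose that $y\in B$. Since $u(y)\ge u(x)>a$, the function $w$ is
$\lambda$-Lipschitz on a small ball in $B$ centred at $y$. This ball contains a point $z$ with
$w_0(y)-w_0(z)>\lambda'|y-z|$, and then
\[
u(z)-u(y)\ge w_0(y)-w_0(z)-\lambda|y-z|\ge c\,[w_0(y)-w_0(z)].
\]
Hence $z\in Z$ and $w_0(z)<w_0(y)$, a contradiction.
\end{proof}

The next lemma takes the place of continuity of $M$.

\begin{lem}\label{keylem}
Let $\eps_j\to0$, $\eta_j\in K_{\eps_j}(\eta_j)$, $\eta_j\to w$ uniformly, and
$x_j\to x\in\Omega$. Then
\[
\liminf_{j\to\infty}M_{\eps_j}(\eta_j)(x_j)\ge M_*(w)(x).
\]
\end{lem}
\begin{proof}
Suppose not. As $M_{\eps_j}\ge k_0$, we must have $x\notin\overline{D(w)}$. After passing to a
subsequence, there are constants with
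\[
k_0\le M_{\eps_j}(\eta_j)(x_j)<\lambda_0<\lambda<\lambda'<k_*(x)\le\kappa(x).
\]
Choose $\beta\in(0,1)$ so that $g:=k_0+\beta(\kappa-k_0)$ satisfies $\lambda_0<g(x)<\lambda$.
Then choose $r>0$ so that $\overline{B_{2r}(x)}\subset\Omega\setminus\overline{D(w)}$, and so that
$\lambda_0<g<\lambda$ and $|\nabla^-w_0|>\lambda'$ on this ball.

Put $u_j:=\eta_j-w_0$ and $a_j:=(1-\beta)\eps_j$. By (\ref{Meps}),
$M_{\eps_j}(\eta_j)\le g$ on $\{u_j>a_j\}$ and $M_{\eps_j}(\eta_j)\ge g$ elsewhere.
For large $j$ it follows that $u_j(x_j)>a_j$, and that $|\nabla\eta_j|\le\lambda$ a.e.\ on
$B_r(x_j)\cap\{u_j>a_j\}$. Lemma \ref{growlem} gives points $y_j\in B_{2r}(x)$ with
$u_j(y_j)\ge(\lambda'-\lambda)r$. This is impossible, since $u_j$ converges uniformly to
$w-w_0$, which is nonpositive on $B_{2r}(x)$.
\end{proof}

\begin{thm}\label{epslim}
Let (A1) hold and $\eps_j\to0$.

(i) For any partitions whose maximal steps tend to zero, a subsequence of the discrete
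solutions converges in the sense of (\ref{convs}) to a solution $\{w,q\}$ of (Q), which
satisfies (\ref{bds}). No relation between $\eps_j$ and the time steps is required.

(ii) A subsequence of the solutions $w_{\eps_j}$ of (P$_{\eps_j}$) converges uniformly to the
surface of such a solution of (Q). One subsequence can be chosen for all nonnegative
$f\in L^1(\Omega\times(0,T))$ at once, and the resulting map $f\mapsto w$ satisfies (\ref{contr}).
\end{thm}
\begin{proof}
(i) Take the limit provided by Lemma \ref{complem}. By (\ref{discbd}), $w\ge w_0$.
Fix $t\in(0,T)$. On each compact subset of $D(w(t))$ we have $M_j(\cdot,t)=k_0$ for large $j$.
Hence $|\nabla w(t)|\le k_0$ a.e.\ on $D(w(t))$. On the rest of $\Omega$ we have $w(t)=w_0$, and so
$\nabla w(t)=\nabla w_0$ a.e. Thus $w(t)\in K(w(t))$.

If $(x_j,s_j)\to(x,t)$, then $w_j^+(s_j)\to w(t)$ uniformly. Lemma \ref{keylem}, applied along
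arbitrary subsequences, therefore shows that $G(x,t)\ge M_*(w(t))(x)$ for \emph{every}
$x\in\Omega$. So the last relation in (\ref{Q}) follows from Lemma \ref{complem}.

(ii) By Theorem \ref{taulim} we can choose the $j$th partition with steps at most $1/j$ and
$\|w_j-w_{\eps_j}\|_{L^\infty}\le1/j$. Then (i) shows that the $w_{\eps_j}$ are relatively compact
for uniform convergence, and that every limit point is the surface of a solution of (Q).
A diagonal argument gives a subsequence that converges for all $f$ in a countable dense set of
nonnegative integrable sources. As (\ref{contr}) and (\ref{interp}) are independent of $\eps$,
this subsequence converges uniformly for every such source, and (\ref{contr}) passes to the limit.
\end{proof}

\subsection{Existence for (P)}

The flux may charge the boundary of the covered region, where we have set $M_*(w)=k_0$.
We must show that functions in $K(w)$ respect this bound there.

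\begin{lem}\label{conelem}
Let $w\in K(w)$ and $x\in\Omega\cap\overline{D(w)}$. Suppose that $k_*(x)>k_0$ and that the
one-sided derivatives $w_0'(x;e)$ exist for all unit vectors $e$. Then $x+\Gamma\subset D(w)$ for
some cone $\Gamma$.
\end{lem}
\begin{proof}
Let $u:=w-w_0$, $k_0<\lambda'<k_*(x)$ and $c:=\lambda'-k_0$. Choose $s_0>0$ such that
$\overline{B_{2s_0}(x)}\subset\Omega$, $|\nabla^-w_0|>\lambda'$ on this ball, and
\begin{equation}
|w_0(x+se)-w_0(x)-s\,w_0'(x;e)|\le cs/4\qquad\text{for }0\le s\le s_0,\ |e|=1 .
\label{dirdiff}
\end{equation}
Uniformity in $e$ holds because $w_0$ is Lipschitz. Fix $r\in(0,s_0)$. We apply Lemma
\ref{growlem}, with $a=0$ and $\lambda=k_0$, at points of $D(w)$ tending to $x$. In the limit we
obtain a unit vector $e_r$ with
\[
u(x+re_r)\ge cr,\qquad w_0(x+re_r)\le w_0(x)-\lambda'r .
\]
In particular, $w_0'(x;e_r)\le-\lambda'+c/4$. Let $s\in[r,s_0]$. As long as the segment from
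$x+re_r$ to $x+se_r$ lies in $D(w)$, the function $w$ is $k_0$-Lipschitz on it, and
(\ref{dirdiff}) gives
\[
u(x+se_r)\ge cr-k_0(s-r)+\bigl(\lambda'-\tfrac c4\bigr)(s-r)-\tfrac c4(s+r)=\tfrac c2\,s .
\]
By continuity the segment cannot leave $D(w)$, so this bound holds on all of $[r,s_0]$.
Letting $r\to0$ along a sequence with $e_r\to e$, we obtain $u(x+se)\ge cs/2$ for $0<s\le s_0$.
Since $u$ is $2L$-Lipschitz, $D(w)$ contains all the balls $B_{cs/(4L)}(x+se)$, $0<s\le s_0$.
\end{proof}

\begin{thm}\label{main}
Let (A1) hold, and suppose that either $d=1$ or (A2) holds. Then (P) has a solution.
More precisely, if $\{w,q\}$ is any solution of (Q), for instance one given by Theorem
\ref{epslim}, then $w$ solves (P), and for a.a.\ $t\in(0,T)$ the following hold.

(i) If $d=1$, then $q$ is an integrable function and (\ref{cond}) holds a.e.\ in $\Omega$.

(ii) If (A2) holds, then $M_*(w)=M(w)$ a.e.\ in $\Omega$, $\;M_*(w)\,|q|+\nabla w\cdot q=0$, and
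\begin{equation}
\int_\Omega M_*(w)\dd(|v|-|q|)-\langle\nabla\cdot(v-q),w\rangle\ge0\qquad\forall\ v\in V .
\label{mixed}
\end{equation}
\end{thm}
\begin{proof}
Fix a time at which (\ref{Q}) holds.

(i) The derivative of $q$ is a measure, so $q$ is an integrable function. By Lemma \ref{pairlem},
(\ref{Q}) gives $k_0|q|+w'q\le0$ a.e. Thus, a.e.\ on $\{q\ne0\}$, we have $|w'|\ge k_0$ and
$w'q=-|w'||q|$. On $D(w)$ we know that $|w'|\le k_0$, and off $D(w)$ that $w'=w_0'$ a.e.
In both cases $|w'|\ge k_0$ forces $|w'|=M(w)$. This proves (\ref{cond}). For $\varphi\in K(w)$
it follows from (\ref{pairbd}) that
\[
\langle\partial_tw-f,\varphi-w\rangle=\int_\Omega(\varphi'-w')\,q\dd x
=\int_\Omega\bigl[\varphi'q+M(w)|q|\bigr]\dd x\ge0 .
\]

(ii) We claim that, outside the countable set in (A2),
\begin{equation}
M(w)^\flat\le M_*(w).
\label{flatstar}
\end{equation}
If $x\in\overline{D(w)}$ and $k_*(x)>k_0$, then $M(w)^\flat(x)\le k_0$ by Lemma \ref{conelem}.
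Otherwise $M_*(w)(x)=k_*(x)\ge k_1^\flat(x)\ge M(w)^\flat(x)$, by (A2) and $M(w)\le k_1$.
This proves (\ref{flatstar}). Since $M_*(w)\le M(w)\le M(w)^\flat$ a.e., the three functions
agree a.e.

Elements of $V$ have no atoms, so Lemma \ref{pairlem} and (\ref{flatstar}) yield
\begin{equation}
|\nabla\varphi\cdot v|\le M_*(w)\,|v|\qquad\forall\ \varphi\in K(w),\quad\forall\ v\in V .
\label{upper}
\end{equation}
The choice $\varphi=w$, $v=q$ shows that the last relation in (\ref{Q}) is an equality. Hence
$\langle\nabla\cdot q,w\rangle=\int M_*(w)\dd|q|$. Combining this with (\ref{upper}) for
$\varphi=w$ gives (\ref{mixed}). Combining it with (\ref{upper}) for $v=q$ gives, for all
$\varphi\in K(w)$,
\[
\langle\partial_tw-f,\varphi-w\rangle=(\nabla\varphi\cdot q)(\Omega)+\int_\Omega M_*(w)\dd|q|\ge0 .
\qedhere
\]
\end{proof}

\begin{rem}
Inequality (\ref{mixed}) is the mixed formulation proposed in \cite{BP}; the representative
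$M_*(w)$ gives a meaning to its first term. Our results also apply to the finite element schemes
of that paper. Take the smoothed support of \cite{BP} as $w_0$, and $\kappa=k_1$.
By \cite[Theorem 3.4]{BP}, the time-discrete surfaces obtained as subsequential limits in
\cite[Theorems 3.1 and 3.3]{BP} solve (P$^\tau_\eps$). They therefore all coincide, by Theorem
\ref{discthm}. Theorem \ref{taulim} then gives uniform convergence of the whole family of surfaces
as $\tau\to0$, without the additional assumption on the data made in \cite[Theorem 3.5]{BP}.
For a support in $C^1(\overline\Omega)$ no smoothing is needed, and Theorems \ref{epslim} and
\ref{main} supply the remaining limit $\eps\to0$.
\end{rem}

\section{Examples}
\label{ex}

\subsection{Nonexistence on an inverted pyramid}

Let $\Omega=(-1,1)^2$ and $w_0(x)=\min(\max(|x_1|,|x_2|)-0.9,\,0)$.
With $k_0=0.4$ and $f\equiv0.25$, these are the data of the last experiment in \cite{BP}.
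The flat margin ensures that the no-influx condition of that paper holds.

\begin{thm}\label{nonex}
For this support, any $k_0\in(0,1/\sqrt2)$, any constant $f>0$ and any $T>0$, problem (P) has no
solution.
\end{thm}
\begin{proof}
Suppose that $w$ is a solution, and let $u:=w-w_0$. The function $\max(w,w_0)$ belongs to $K(w)$,
so $\langle\partial_tw,[-u]_+\rangle\ge0$ for a.a.\ $t$. By (\ref{chain}) with
$\Phi(s)=\frac12[-s]_+^2$, it follows that $u\ge0$.

Let $b:=(\frac12,\frac12)$, $B:=B_{0.1}(b)$ and $k_0<\lambda'<1/\sqrt2$. On $B_{0.2}(b)$ we have
$w_0=\max(x_1,x_2)-0.9$, so $|\nabla^-w_0|\ge1/\sqrt2$ everywhere and $|\nabla w_0|=1$ a.e.\ there.
By continuity there is a $t_*>0$ such that $\max u(t)<0.1\,(\lambda'-k_0)$ for $t\le t_*$.
Lemma \ref{growlem}, with $a=0$, $\lambda=k_0$ and $r=0.1$, shows that $u(t)$ cannot be positive
at a point of $B$ for a.a.\ such $t$. Hence $w=w_0$ on $B\times[0,t_*]$, and $M(w)=1$ there.

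Define $\psi(x):=[w_0(b)+0.02-|x-b|-w_0(x)]_+$ on $B$, and $\psi:=0$ elsewhere. On $B$ we have
\[
w_0(x)-w_0(b)\ge\tfrac12(x_1+x_2-1)\ge-|x-b|/\sqrt2 .
\]
As $0.02<0.1\,(1-1/\sqrt2)$, the function $\psi$ has compact support in $B$. Also $\psi(b)>0$.
On $B$, the function $w_0+\psi$ is the maximum of two $1$-Lipschitz functions. Therefore
$w(t)+\psi\in K(w(t))$ for a.a.\ $t\le t_*$. Using this test function in (\ref{qvi}) and
integrating in time, we reach the contradiction
\[
0=\int_\Omega u(t_*)\,\psi\dd x\ge t_*\int_\Omega f\,\psi\dd x>0 .\qedhere
\]
\end{proof}

The obstruction lies on the valley edges. The support descends along them at the rate
$k_*=1/\sqrt2$, whereas $K(w)$ allows test functions the slope $k_1^\flat=1$. Problem (Q) uses the
first of these values, and has a solution by Theorem \ref{epslim}.

\subsection{Nonuniqueness at a pass}

We now show that uniqueness cannot be added to Theorem \ref{main}, even for a bounded source and
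a support that is flat near the boundary. The support below funnels all the sand to one point,
from which it can descend in two directions.

Let $\Omega=B_3(0)\subset\R^2$ and $k_0<1$. Let $h$ be positively homogeneous of degree one and
smooth away from the origin, with $h=|x|$ for $x_1<-|x_2|$ and $h=-|x_2|$ for $2|x_1|<|x_2|$.
Let $\chi\in C_c^\infty(\Omega)$ equal $1$ on $B_2(0)$, and set $w_0:=[\chi\,(1+h)]_+$.
By Remark \ref{classes}(i), (A2) holds. Define the convex sets
\[
S:=\{x_1<-|x_2|\}\cap B_1(0),\qquad R:=\{2|x_1|<x_2\}\cap B_2(0),
\]
and let $f$ be the uniform probability density on $S$.

\begin{thm}
For these data and small $T>0$, problem (P) has at least two solutions.
\end{thm}
\begin{proof}
On $R$ we have $w_0=[1-x_2]_+$. For small $a>0$ put $p:=(0,1-a)$, and let
$w:=\max(w_0,\,a-k_0|x-p|)$ on $R$ and $w:=w_0$ elsewhere. Then $w\in K(w)$, and
\[
D(w)=\{x:\ x_2-p_2>k_0|x-p|,\ \ |x-p|<a/k_0\}
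\]
is a convex sector with vertex $p$ and closure in $R$. The surface is Lipschitz and nondecreasing
in $a$. By scaling, $\int_\Omega(w-w_0)\dd x=c_0a^3$ for some $c_0>0$. With $a=(t/c_0)^{1/3}$ we
obtain $w\in\cW$, and for a.a.\ $t$ the derivative $\partial_tw$ is a probability density
supported in $\overline{D(w)}$.

Any $\varphi\in K(w)$ is $1$-Lipschitz on $\overline S$ and on $\overline R$, and
$k_0$-Lipschitz on $\overline{D(w)}$. The surface $w$ descends at exactly these rates along the
segments from $x\in S$ to $0$, from $0$ to $p$, and from $p$ to $y\in\overline{D(w)}$.
Hence $\psi:=\varphi-w$ satisfies $\psi(x)\le\psi(0)\le\psi(p)\le\psi(y)$. Therefore
$\langle f,\psi\rangle\le\psi(p)\le\langle\partial_tw,\psi\rangle$, which is (\ref{qvi}).
The same construction in the reflection of $R$ in the $x_1$-axis gives a different solution.
\end{proof}

Theorem \ref{epslim}(ii) selects solutions in an order-preserving and $L^1$-stable way.
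We have not determined whether this selection depends on the subsequence, nor whether (P) is
uniquely solvable for smooth supports and integrable sources under the no-influx condition.

\end{document}
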